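# Strict spectral domination of data augmentation algorithms by their sandwich variants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khare and Hobert (2011) proved that the eigenvalues of a Haar sandwich algorithm are no larger than those of the underlying trace-class data augmentation (DA) algorithm, and that at least one is smaller unless the two algorithms coincide. Their result does not say which one, so it does not show that the convergence rate improves. We give conditions, requiring no knowledge of the eigenfunctions, under which *every* eigenvalue strictly decreases. The underlying comparison theorem assumes neither compactness nor an idempotent sandwich step. Some condition is needed, because every pair of dominated eigenvalue sequences actually occurs, although strict domination at all indices is generic. Our conditions cover probit and logistic regression and regression with scale mixtures of normal errors. In particular, the DA algorithm for Bayesian quantile regression is shown to be trace class at every quantile level, and its sandwich variant lowers all of its eigenvalues, including the operator norm.

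## 1. Introduction

Let $f_X$ be a probability density on $\mathsf X$ that is hard to sample from, and let $f(x,y)$ be a density on $\mathsf X\times\mathsf Y$, with respect to $\mu\times\nu$, whose $x$-marginal is $f_X$. The data augmentation (DA) algorithm of Tanner and Wong (1987) moves from $x$ to $x'$ by drawing $y\sim f_{Y|X}(\cdot|x)$ and then $x'\sim f_{X|Y}(\cdot|y)$. A *sandwich algorithm* inserts a move $y'\sim R(y,\cdot)$ between these draws, where $R$ is reversible with respect to $f_Y$. The idea is due to Liu and Wu (1999) and Meng and van Dyk (1999), and its general form to Hobert and Marchev (2008). In the most common version, the *Haar sandwich*, $R$ resamples $y$ within its orbit under a group action.

Write $K$ and $K^*$ for the Markov operators of the DA and sandwich chains, and $\lambda_i$ and $\lambda_i^*$ for their ordered eigenvalues. Hobert, Roy and Robert (2011) showed that $\lambda_i^*\le\lambda_i$ when $\mathsf Y$ is finite and $R$ is idempotent. Khare and Hobert (2011), hereafter K&H, extended this to trace-class $K$. They characterized the inequality $\|K^*\|<\|K\|$ through the singular functions of $f$. They also proved that a Haar sandwich that differs from its parent has $\lambda_i^*<\lambda_i$ for *some* $i$. Roy (2012) carried the eigenvalue comparison over to compact $K$.

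The singular functions are rarely available, a limitation pointed out in the survey of Roy, Khare and Hobert (2024). Applications such as Chakraborty and Khare (2017) therefore obtain one strict inequality at an unknown index. K&H expected $\|K^*\|=\|K\|$ to be exceptional, but did not exclude it in their own example, Bayesian median regression.

The statement one would most like is that a nontrivial Haar sandwich lowers every eigenvalue. We show that this is false in general, true generically, and true for the standard regression algorithms.

* Theorem 1 locates the possible equalities $\lambda_i^*=\lambda_i$ above the essential spectrum, for any DA algorithm and any reversible $R$.
* Theorem 2 shows that the hypotheses of K&H allow any pattern of equalities, and that the generic pattern has none.
* Proposition 1 and Theorem 3, our main result, rule out all of these equalities under conditions that can be read off from $f$. The hardest case rests on a Liouville theorem for functions having the mean value property on a family of ellipsoids.
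* Theorem 4 concludes that $\lambda_i^*<\lambda_i$ for all $i$ in quantile, probit, logistic and robust regression. Along the way we remove the restriction to the median in K&H, and the restrictions on the design and prior in Chakraborty and Khare (2017).

Section 2 collects the operator theory we need. Section 3 contains the general comparison, Section 4 treats group actions, and Section 5 gives the applications. The longer proofs are in the appendices.

## 2. Background on self-adjoint Markov operators

All $\sigma$-algebras are countably generated. Let $L_0^2(f_X)$ and $L_0^2(f_Y)$ be the spaces of square integrable functions with mean zero. We take both to be infinite dimensional. The operators
$$
(P_Yg)(y)=\int g(x)f_{X|Y}(x|y)\,\mu(dx),\qquad (P_Xh)(x)=\int h(y)f_{Y|X}(y|x)\,\nu(dy)
$$
are adjoint to each other, and are contractions on every $L^s$, $1\le s\le\infty$. We have $K=P_XP_Y$ and $K^*=P_XRP_Y$.

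For a bounded self-adjoint operator $A$ on $L_0^2(f_X)$, put
$$
\lambda_i(A)=\inf_{\dim V=i-1}\ \sup_{g\perp V,\ \|g\|=1}\langle Ag,g\rangle,\qquad \lambda_\infty(A)=\lim_{i\to\infty}\lambda_i(A).
$$
By the min-max principle (Reed and Simon, 1978, Theorem XIII.1), $\lambda_\infty(A)$ is the top of the essential spectrum. The numbers $\lambda_i(A)$ that exceed it are exactly the spectral values above it, and they are eigenvalues listed with multiplicity. If $A$ is positive, then $\lambda_1(A)=\|A\|$, and $\lambda_\infty(A)$ is the distance from $A$ to the compact operators. We write $\lambda_i=\lambda_i(K)$ and $\lambda_i^*=\lambda_i(K^*)$.

The operator $K$ is trace class if and only if $P_Y$ is Hilbert–Schmidt, that is,
$$
\iint f_{X|Y}(x|y)\,f_{Y|X}(y|x)\,\nu(dy)\,\mu(dx)<\infty. \tag{1}
$$
If $\|K\|<1$, the asymptotic variance of the ergodic average of $g\in L_0^2(f_X)$ is $2\langle g,(I-K)^{-1}g\rangle-\|g\|^2$, and likewise for $K^*$.

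Below, $c$ and $C$ are positive constants that may change from line to line, and $\mathbb R_+=(0,\infty)$.

## 3. Comparing the two spectra without compactness

We will need eigenfunctions to be somewhat better than square integrable. The next lemma follows from a standard interpolation argument, given in Appendix A.

**Lemma 1.** *Suppose that $Kg=\lambda g$ with $g\in L^2_0(f_X)$ and $\lambda>\lambda_\infty$. Then $g\in L^s(f_X)$ and $P_Yg\in L^s(f_Y)$ for some $s>2$. If $K$ is compact, this holds for all $s<\infty$.*

For $\lambda>0$, let
$$
\mathcal F_\lambda=\{g\in L_0^2(f_X): Kg=\lambda g,\ RP_Yg=P_Yg\}.
$$

**Theorem 1.** *Let $R$ be any Markov transition function that is reversible with respect to $f_Y$.*

1. *$\lambda_i^*\le\lambda_i$ for $1\le i\le\infty$.*
2. *If $\lambda>\lambda_\infty$, then the number of indices $i$ with $\lambda_i^*=\lambda_i=\lambda$ is at most $\dim\mathcal F_\lambda$.*
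3. *If $\lambda_n>\lambda_\infty$, then $\lambda_i^*=\lambda_i$ for all $i\le n$ if and only if there are orthonormal $g_1,\dots,g_n$ with $g_i\in\mathcal F_{\lambda_i}$.*

**Remark 1.** For trace-class $K$ and idempotent $R$, parts 1 and 3 give Theorem 1 of K&H. Part 2 is an operator version of the equality case in Weyl's inequality; see So (1994) for matrices. The proof uses only that $R$ is a self-adjoint contraction, so replacing $R$ by $-R$ controls the negative spectrum of $K^*$.

*Proof of Theorem 1.* Since $I-R$ is positive,
$$
\langle (K-K^*)g,g\rangle=\langle (I-R)P_Yg,P_Yg\rangle\ge0, \tag{2}
$$
with equality only if $RP_Yg=P_Yg$. This gives part 1.

For part 2, suppose that there are $d\ge1$ such indices, and let $i$ be the largest. Let $j$ be the number of eigenvalues of $K$ exceeding $\lambda$. Then $i\ge j+d$. Because $\lambda_i^*=\lambda>\lambda_\infty^*$, there is a subspace of dimension $i$ on which $\langle K^*g,g\rangle\ge\lambda\|g\|^2$. Its elements that are orthogonal to the first $j$ eigenfunctions of $K$ form a space of dimension at least $d$, and each of them satisfies
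$$
\lambda\|g\|^2\le\langle K^*g,g\rangle\le\langle Kg,g\rangle\le\lambda\|g\|^2 .
$$
Equality in the middle gives $RP_Yg=P_Yg$. Equality on the right gives $Kg=\lambda g$, since $\lambda I-K$ is positive on the orthogonal complement of those $j$ eigenfunctions. Hence $\dim\mathcal F_\lambda\ge d$.

In part 3, necessity follows from part 2, because the spaces $\mathcal F_\lambda$ are mutually orthogonal. Conversely, $g_i\in\mathcal F_{\lambda_i}$ implies $K^*g_i=\lambda_ig_i$. So $\lambda_i^*\ge\lambda_i$ for $i\le n$. ∎

## 4. Strict domination when $R$ comes from a group action

Suppose that $f_Y>0$, that a locally compact group $G$ acts on $\mathsf Y$, and that $\nu$ is relatively invariant with multiplier $\chi$. The Haar sandwich moves from $y$ to $ay$, where $a$ has density proportional to $f_Y(ay)\chi(a)$ with respect to left Haar measure. This function of $a$ is assumed to be integrable for almost all $y$.

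The operator $R$ is then an orthogonal projection (Hobert and Marchev, 2008), so $K^*$ is positive and $\lambda_1^*=\|K^*\|$. Moreover, by Lemma 2 of K&H,
$$
Rh=h\quad\Longrightarrow\quad\text{for each }a\in G,\ \ h(ay)=h(y)\text{ for almost all }y. \tag{3}
$$

We first determine what can be said without further structure. For fixed marginals $f_X$ and $f_Y$, let $\mathcal J$ be the set of nonnegative $\rho\in L^2(f_X\otimes f_Y)$ such that $\rho f_Xf_Y$ has these marginals. By (1), this closed set parametrizes all trace-class DA algorithms with the given marginals.

**Theorem 2.**

1. *Let $1>\alpha_1\ge\alpha_2\ge\cdots\to0$ and $\alpha_1^*\ge\alpha_2^*\ge\cdots\ge0$, with $\alpha_i^*\le\alpha_i$ for all $i$. There are a DA algorithm and a Haar sandwich with $\lambda_i=\alpha_i$ and $\lambda_i^*=\alpha_i^*$ for all $i$.*
2. *For each $\alpha\in(0,1)$, there are a DA algorithm and a Haar sandwich with $\mathcal F_\alpha=\{0\}$ and $\lambda_i^*=\lambda_i=\alpha$ for all $i$.*
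3. *Fix $f_X$, $f_Y$ and a reversible $R\ne I$. The set of $\rho$ for which $\lambda_i^*<\lambda_i$ for all $i$ is a dense $G_\delta$ in $\mathcal J$.*

Thus K&H's conclusion cannot be strengthened under their hypotheses, and the restriction $\lambda>\lambda_\infty$ in Theorem 1 cannot be dropped. Part 3 gives a precise form to their expectation that equality is exceptional.

*Proof.* Suppose that a countable $\mathsf Y$ is partitioned into finite classes. The compact group $\prod_{n\ge1}\mathbb Z/n\mathbb Z$ acts on $\mathsf Y$ by letting its $n$th factor rotate each class of size $n$. The resulting $R$ is conditional expectation given the class. In parts 1 and 2, let $X$ be geometric on $\{0,1,\dots\}$.

For part 1 we use nested projections, much as in the matrix construction of Soules (1983). Let $U$ be uniform on $(0,1)$ and independent of $X$. Put $N=\#\{i:\alpha_i>U\}$ and $N^*=\#\{i:\alpha_i^*>U\}\le N$. Take $Y=(N,N^*,\min(X,N))$, and let the classes be the level sets of $(N,N^*,\min(X,N^*))$. If $E_n$ is conditional expectation given $\min(X,n)$, then
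$$
K=\sum_n\Pr(N=n)E_n,\qquad K^*=\sum_n\Pr(N^*=n)E_n .
$$
On $L_0^2(f_X)$, the projections $E_n$ increase to $I$, and $E_n$ has rank $n$. On the range of $E_i-E_{i-1}$, the two operators act as multiplication by $\Pr(N\ge i)=\alpha_i$ and $\Pr(N^*\ge i)=\alpha_i^*$.

For part 2, let $Y=(n,X)$ with probability $\alpha2^{-n}$, $n\ge1$, and let $Y$ be a fixed dummy point otherwise. Then $K=\alpha I$. Let the nonsingleton classes be the sets $\{(n,x):x\le n\}$. If $RP_Yg=P_Yg$, then $g$ is constant on every set $\{0,\dots,n\}$, so $g=0$. On the other hand, the centered functions vanishing on $\{0,\dots,n\}$ form an infinite dimensional space on which $\langle K^*g,g\rangle\ge\alpha(1-2^{-n})\|g\|^2$. Hence $\lambda_i^*=\alpha$ for all $i$.

For part 3, fix $i$. The set where $\lambda_i^*<\lambda_i$ is open, since $P_Y$ is norm continuous in $\rho$. By Baire's theorem it suffices to show that this set is dense. Averaging $\rho$ over a product of finite partitions, and then mixing with the constant $1$, approximates it by
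$$
1+\sum_{j,l=1}^nB_{jl}\,a_j(x)\,b_l(y)\ge\varepsilon>0,
$$
where $\{a_j\}$ and $\{b_l\}$ are orthonormal systems of bounded centered functions. After enlarging these systems, we may assume that $n>i$ and that $V=\operatorname{span}\{b_l\}$ is not contained in $\ker(I-R)$.

Every matrix near $B$ also defines a point of $\mathcal J$. Choose one with $n$ distinct positive singular values. Then apply a small rotation of $V$, so that none of its $n$ singular directions in $V$ lies in the proper subspace $V\cap\ker(I-R)$. Now $\lambda_i>0=\lambda_\infty$ and $\mathcal F_\lambda=\{0\}$ for all $\lambda>0$. By Theorem 1, $\lambda_i^*<\lambda_i$. ∎

Genericity does not settle any particular model. Our first checkable criterion applies when the group drives all the conditional distributions to a common limit. Write $\rho_y=f_{X|Y}(\cdot|y)/f_X$.

**Proposition 1.** *Suppose that there are $a_1,a_2,\ldots\in G$ and a function $\rho_*$ such that $\rho_{a_ny}\to\rho_*$ in $L^2(f_X)$ for almost all $y$. Then $\mathcal F_\lambda=\{0\}$ for all $\lambda>0$. If also $\|K\|<1$, then every $g\in L_0^2(f_X)$ with $Kg\ne0$ has strictly smaller asymptotic variance under the sandwich chain.*

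*Proof.* Suppose that $RP_Yg=P_Yg$. By (3), for almost all $y$,
$$
(P_Yg)(y)=\langle g,\rho_{a_ny}\rangle\to\langle g,\rho_*\rangle .
$$
So $P_Yg$ is constant, and hence zero. This proves the first claim.

For the second, let $g^*=(I-K^*)^{-1}g$. Then
$$
\langle g,(I-K)^{-1}g\rangle\ge2\langle g,g^*\rangle-\langle (I-K)g^*,g^*\rangle=\langle g,(I-K^*)^{-1}g\rangle+\langle(K-K^*)g^*,g^*\rangle .
$$
If the two variances agree, then (2) and the first paragraph give $P_Yg^*=0$. Hence $g=g^*$ and $Kg=0$. ∎

We now turn to the DA algorithms generated by scale mixtures. Let $\mathsf Y=\mathbb R_+^m$, and let $G=\mathbb R_+$ act by scalar multiplication. Then $R$ is conditional expectation given the direction of $y$. Assume that
$$
f(x,y)=q(x)\,e^{-y\cdot u(x)}\,\eta(y),\qquad \eta(y)=\prod_{i=1}^m\eta_i(y_i), \tag{4}
$$
where $u:\mathsf X\to[0,\infty)^m$ and each $\eta_i$ is a strictly positive probability density on $\mathbb R_+$.

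In regression problems, $x=\beta\in\mathbb R^p$, the design matrix $W\ne0$ has rows $w_i^T$, and the residuals are $e_i(\beta)=z_i-w_i^T\beta$. We consider three cases.

* **(A)** $u_i=e_i^2/2$, and $q$ is proportional to a normal density.
* **(B)** $u_i=e_i^2/2$, $W$ has full column rank, and $q$ is continuous and positive with $q(\beta)\le Ce^{\theta^T\beta}$ for some $\theta\in\mathbb R^p$. Here we set $k=1/2$.
* **(C)** For some $k>0$, the image $\xi$ of $q\,d\mu$ under $u$ satisfies $\xi(tE)=t^k\xi(E)$ for all $t>0$ and all Borel sets $E$.

Case (B) includes flat priors, and case (C) includes regression with an unknown scale matrix. In these two cases we use a moment condition.

* **(M)** Either each $\eta_i$ has finite moments of all positive orders less than $k$, or $K$ is compact and each $\eta_i$ has a finite moment of some positive order.

**Theorem 3.** *Assume (A), or assume (M) together with (B) or (C). Then $\mathcal F_\lambda=\{0\}$ for every $\lambda>\lambda_\infty$. Consequently, $\lambda_i^*<\lambda_i$ whenever $\lambda_i>\lambda_\infty$. If $K$ is compact, then $\lambda_i^*<\lambda_i$ for every $i\in\mathbb N$, and in particular $\|K^*\|<\|K\|$.*

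**Remark 2.** In case (B), the $i$th error density is, up to a factor absorbed in $q$, $d_i(e)=\int e^{-te^2/2}\eta_i(t)\,dt$. Since $d_i(0)-d_i(e)\ge c\int_{1/e^2}^\infty\eta_i$, condition (M) holds if each $d_i$ is Lipschitz, or if each is Hölder continuous and $K$ is compact.

Proposition 1 cannot handle case (B). When $q$ is constant, $E(\beta\mid y)$ is a weighted least squares estimate, so it is invariant under the group and typically not constant. One must use the eigenvalue equation as well.

The proof of Theorem 3 needs two lemmas, which are proved in Appendices C and D. Put $Z(y)=\int qe^{-y\cdot u}d\mu$, so that $f_Y=Z\eta$. Then $h=P_Yg$ is given by
$$
h(y)=\frac1{Z(y)}\int g\,q\,e^{-y\cdot u}\,d\mu. \tag{5}
$$
Let $\mathcal U=u(\mathbb R^p)$ in case (B), and $\mathcal U=[0,\infty)^m$ in case (C).

**Lemma 2.** *Assume (M) together with (B) or (C), and let $g\in\mathcal F_\lambda$ with $\lambda>\lambda_\infty$. Then (5) converges absolutely for every $y$, and $h(ty)=h(y)$ for all $t>0$ and all $y$. Moreover, $g=\gamma\circ u$ almost everywhere, where*
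$$
\gamma(v)=\frac{\int h(y)e^{-y\cdot v}\eta(y)\,dy}{\lambda\int e^{-y\cdot v}\eta(y)\,dy} \tag{6}
$$
*is continuous on $\mathcal U$.*

**Lemma 3.** *Assume (B). Let $g$ be a continuous function such that (5) converges absolutely for every $y$, and suppose that $h(ty)=h(y)$ for all $t>0$ and all $y$. Then $h$ is bounded. If $g$ is bounded, then $h$ is constant.*

*Proof of Theorem 3.* In case (A), write $f_X=qD$, where $D(\beta)=\int e^{-y\cdot u(\beta)}\eta(y)\,dy$. For every $\varepsilon>0$, integrating only over $(0,\varepsilon)^m$ gives $D\ge c_\varepsilon e^{-\varepsilon\sum u_i}$. Hence $\int q/D<\infty$, which says that $1/D\in L^2(f_X)$. By dominated convergence,
$$
\rho_{y/n}=\frac{e^{-y\cdot u/n}}{Z(y/n)\,D}\longrightarrow\frac1{D\int q}\qquad\text{in }L^2(f_X),
$$
and Proposition 1 applies.

In the other two cases, take $g\in\mathcal F_\lambda$ with $\lambda>\lambda_\infty$, and use the version $g=\gamma\circ u$ from Lemma 2.

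In case (B), $g$ is continuous, so $h$ is bounded by Lemma 3. Then (6) shows that $g$ is bounded. Applying Lemma 3 again, $h$ is constant. Since $h$ has mean zero, $\lambda g=P_Xh=0$.

In case (C), the homogeneity of $\xi$ gives $Z(ty)=t^{-k}Z(y)$ and
$$
h(ty)=\frac1{Z(y)}\int\gamma(v/t)\,e^{-y\cdot v}\,\xi(dv).
$$
The left side does not depend on $t$. By uniqueness of Laplace transforms, for each $t$ we have $\gamma(v/t)=\gamma(v)$ for $\xi$-almost all $v$. Letting $t\to\infty$ through the integers gives $g=\gamma(0)$ almost everywhere, so $g=0$.

Theorem 1 now gives $\lambda_i^*<\lambda_i$ whenever $\lambda_i>\lambda_\infty$. Finally, uniqueness of Laplace transforms shows that $P_Y$ is injective on the centered functions of $u$. These form an infinite dimensional space in all three cases. Hence $\lambda_i>0$ for every $i\in\mathbb N$, while $\lambda_\infty=0$ if $K$ is compact. ∎

## 5. DA algorithms for Bayesian regression

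Throughout this section the sandwich step is the Haar move for scalar multiplication of the latent vector, and $W\neq0$.

*Quantile regression.* At level $r\in(0,1)$, the errors have density proportional to $\exp\{-|\varepsilon|/2+(1/2-r)\varepsilon\}$. Put $\kappa=1-2r$, halve $W$ and $z$, and rescale the latent variables by a constant. With prior $\pi_0$, the algorithm of Kozumi and Kobayashi (2011) is then based on
$$
f(\beta,v)\propto\pi_0(\beta)\prod_{i=1}^mv_i^{-1/2}\exp\Big\{-\frac{e_i^2}{2v_i}-\frac{v_i}2+\kappa e_i\Big\},\qquad v\in\mathbb R_+^m. \tag{7}
$$
The substitution $y_i=1/v_i$ preserves the orbits. It puts (7) in the form (4), with $q\propto\pi_0e^{\kappa\sum e_i}$ and $\eta_i(t)\propto t^{-3/2}e^{-1/(2t)}$. A normal prior gives case (A). A flat prior with $W$ of full column rank gives case (B), and (M) holds. K&H studied the flat prior with $r=1/2$.

*Other scale mixtures with a normal prior.* Case (A) also contains regression with Student $t$ errors of known scale. Taking $z=0$ and Pólya–Gamma densities $\eta_i$, it contains the logistic regression algorithm of Polson, Scott and Windle (2013).

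*Probit regression.* Absorb the signs of the responses into the rows of $W$. The algorithm of Albert and Chib (1993) is then based on
$$
f(\beta,y)\propto\exp\{-\tfrac12\beta^T\Lambda\beta+\theta^T\beta-\tfrac12|y-W\beta|^2\},\qquad y\in\mathbb R_+^m. \tag{8}
$$
Either $\Lambda$ is positive definite, or the prior is flat ($\Lambda=0$, $\theta=0$) and the posterior is assumed proper.

*Unknown scale matrix.* Consider regression with $\ell$-variate responses, errors from a scale mixture of normals, and prior $|\Sigma|^{-\alpha}$ on $x=(\beta,\Sigma)$. The joint density has the form (4), with $u_i=e_i^T\Sigma^{-1}e_i/2$ and $q\propto|\Sigma|^{-\alpha-m/2}$. Here $\eta_i(t)$ is proportional to $t^{\ell/2}$ times the mixing density. Rescaling $\Sigma$ shows that (C) holds with $k=\ell(m+2\alpha-\ell-1)/2$.

Under their propriety conditions (S1)–(S4), which imply $k>0$, Qin and Hobert (2018) proved that $K$ is trace class for four families of mixing densities. These are the generalized inverse Gaussian, the log-normal, and the Fréchet and inverted gamma with shape greater than $\ell/2$. In each family $\eta_i$ has a moment of positive order, so (M) holds.

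The following result is proved in Appendix E.

**Proposition 2.** *Condition (1) holds for each of the following:*

1. *every density (4) in case (A);*
2. *the density (7) with a flat prior, for every $r\in(0,1)$ and every $W$ of full column rank;*
3. *the density (8).*

Part 1 was known for the Pólya–Gamma sampler (Davis and Hobert, 2021), and part 2 for $r=1/2$ (K&H). Chakraborty and Khare (2017) proved part 3 for positive definite $\Lambda$ and $W$ of full rank, provided that the eigenvalues of $\Lambda^{-1/2}W^TW\Lambda^{-1/2}$ are below $7/2$ or that $W\Lambda^{-1/2}$ is rectangular diagonal.

**Theorem 4.** *For every algorithm in Proposition 2, and for the four families of Qin and Hobert, $K$ and $K^*$ are trace class and*
$$
0\le\lambda_i^*<\lambda_i\qquad\text{for all }i\in\mathbb N.
$$
*In particular, $\|K^*\|<\|K\|$. In case (A) and for probit regression, the sandwich also strictly lowers the asymptotic variance of every $g\in L_0^2(f_X)$ with $Kg\ne0$.*

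*Proof.* Since $0\le K^*\le K$, both operators are trace class. Also $\|K\|<1$, because $K$ is compact and has a positive transition density. For all models except probit regression, the claims follow from Theorem 3 and, in case (A), from Proposition 1.

For probit regression, put $B=\Lambda+W^TW$. Then $\beta\mid y$ is normal with mean $B^{-1}(\theta+W^Ty)$ and variance $B^{-1}$. The standard normal distribution function satisfies
$$
1/\Phi(s)\le C(1+|s|)e^{s_-^2/2},\qquad s_-=\max(-s,0). \tag{9}
$$
So for fixed $y$, uniformly in $n$,
$$
f_{X|Y}(\beta\mid y/n)^2/f_X(\beta)\le C\exp\{-\tfrac12\beta^TB\beta+C|\beta|\}.
$$
By dominated convergence, $\rho_{y/n}$ converges in $L^2(f_X)$ to a limit that does not depend on $y$. Thus Proposition 1 applies. By uniqueness of Laplace transforms, $P_Y$ is injective on the centered functions of $W\beta$. Hence every $\lambda_i$ is positive, and Theorem 1 completes the proof. ∎

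Two questions remain open. We do not know whether (M) can be omitted from Theorem 3. We also have no criterion for $\|K^*\|<\|K\|$ when $\|K\|=\lambda_\infty$, and Theorem 2(2) shows that the spaces $\mathcal F_\lambda$ cannot provide one.

## Appendix A: Proof of Lemma 1

Let $E_n$ be the conditional expectations with respect to an increasing sequence of finite $\sigma$-algebras that generates the $\sigma$-algebra on $\mathsf X$. Put $N_n=K(I-E_n)$, acting on $L^s(f_X)$. Then $\|N_n\|_\infty\le2$. Since $E_n\to I$ strongly in $L^2$, we have $\|K_0(I-E_n)\|_2\to0$ for every compact $K_0$. Therefore $\limsup_n\|N_n\|_2\le\lambda_\infty$.

Choose $s>2$ with $\lambda_\infty^{2/s}2^{1-2/s}<\lambda$. Any finite $s>2$ will do if $\lambda_\infty=0$. By the Riesz–Thorin theorem, $\|N_n\|_s<\lambda$ and $\|N_n\|_2<\lambda$ for large $n$. The function $(\lambda I-N_n)g=KE_ng$ is bounded. Hence
$$
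g=\sum_{j\ge0}\lambda^{-j-1}N_n^jKE_ng,
$$
and the series converges in $L^s$ as well as in $L^2$. Finally, $P_Y$ is a contraction on $L^s$. ∎

## Appendix B: A result on weighted least squares

Assume that $W$ has full column rank, and put $Q_y(\beta)=\frac12\sum_iy_ie_i(\beta)^2$. A *cell* is a nonempty set
$$
\mathcal C=\{\beta:\operatorname{sign}e_i(\beta)=\sigma_i\text{ for all }i\},\qquad \sigma\in\{-1,0,1\}^m .
$$
Let $T=\{i:\sigma_i=0\}$. The *flat* of $\mathcal C$ is $L=\{\beta:e_i(\beta)=0,\ i\in T\}$. The cell is convex and relatively open in $L$, and its relative boundary is a union of cells of lower dimension. Let $b(y)$ and $b_L(y)$ be the minimizers of $Q_y$ on $\mathbb R^p$ and on $L$.

The boundedness of $b(y)$, and the geometry of its range, are classical; see Stewart (1989), Todd (1990), Ben-Tal and Teboulle (1990) and Hanke and Neumann (1993). We include a proof of the form we use.

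**Lemma 4.** *For every $y\in\mathbb R_+^m$, the point $b(y)$ lies in a bounded cell. In particular, $b(\cdot)$ is bounded. Conversely, every point of a bounded cell with flat $L$ equals $b_L(y)$ for some $y\in\mathbb R_+^m$.*

*Proof.* A cell is unbounded exactly when there is a $\zeta\ne0$ with $w_i^T\zeta=0$ for $i\in T$ and $\sigma_iw_i^T\zeta\le0$ for $i\notin T$. If the cell contains $b(y)$, the normal equations give $\sum_iy_ie_i(b(y))\,w_i^T\zeta=0$. All the terms are nonpositive, so $W\zeta=0$, which is impossible. This proves the first claim, and there are only finitely many cells.

If the cell is bounded, no such $\zeta$ exists. Stiemke's theorem of the alternative then provides numbers $a_i>0$, $i\notin T$, such that $\sum_{i\notin T}a_i\sigma_iw_i$ is orthogonal to the directions of $L$. Given $\beta$ in the cell, take $y_i=a_i/|e_i(\beta)|$ for $i\notin T$, and $y_i=1$ otherwise. Then $\beta$ solves the normal equations on $L$. ∎

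The lemma yields a lower bound for $Z$ in cases (A) and (B). Put $S(y)=\min Q_y$, $J=e^SZ$ and $A=W^T\operatorname{diag}(y)W$. If $W$ is rank deficient, let $b(y)$ be the minimizer in the row space of $W$. It is bounded, by Lemma 4 applied in that space. We have
$$
J(y)=\int q(\beta)\exp\{-\tfrac12(\beta-b(y))^TA(\beta-b(y))\}\,d\beta .
$$
The ellipsoid $(\beta-b(y))^T(I+A)(\beta-b(y))\le1$ lies in a fixed compact set, on which $q$ is bounded below. Integrating over this ellipsoid and using the Cauchy–Binet formula gives
$$
\frac1{J(y)}\le C\det(I+A)^{1/2}\le C\sum_T\prod_{i\in T}y_i^{1/2}\le C\prod_{i=1}^m(1+y_i)^{1/2}. \tag{10}
$$
The sum is over the index sets $T$, including the empty set, whose rows are linearly independent.

## Appendix C: Proof of Lemma 2

The integrals $Z(y)$ and $\int|g|qe^{-y\cdot u}d\mu$ are finite for almost all $y$, because $\eta>0$. They decrease in each coordinate, so they are finite for all $y$. By dominated convergence, $h$ is continuous. Hence (3) gives $h(ty)=h(y)$ everywhere.

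In case (B), define $S$ and $J$ as in Appendix B. In case (C), put $S=0$ and $J=Z$. In both cases, $y\cdot v\ge S(y)\ge0$ for $v\in\mathcal U$, and
$$
1/J(y)\le C\prod_i(1+y_i)^k .
$$
In case (B) this is (10). In case (C), take $t=\prod_i(1+y_i)$ and note that $Z(y)\ge Z(t\mathbf 1)=t^{-k}Z(\mathbf 1)$.

Since $f_Y=Je^{-S}\eta$, Hölder's inequality gives
$$
\int|h|e^{-S}\eta\,dy\le\Big(\int|h|^sf_Y\,dy\Big)^{1/s}\Big(\int J^{-1/(s-1)}\eta\,dy\Big)^{1-1/s}.
$$
The last integral is finite if each $\eta_i$ has a moment of order $k/(s-1)$. By Lemma 1 and (M), some $s>2$ makes both factors finite. Thus $|h|e^{-S}\eta$ is integrable, and it dominates the integrand in the numerator of (6) for all $v\in\mathcal U$. So $\gamma$ is continuous on $\mathcal U$. Finally, $g=\lambda^{-1}P_Xh=\gamma\circ u$. ∎

## Appendix D: Proof of Lemma 3

*Step 1: a mean value property.* Let $L$ be $\mathbb R^p$, or the flat of a cell of positive dimension. Define
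$$
h_L(y)=\int_Lg\,q\,e^{-Q_y}\Big/\int_Lq\,e^{-Q_y},
$$
using Lebesgue measure on $L$. Suppose that $h_L(ty)$ does not depend on $t$.

On $L$, the function $\Delta=Q_y-\min_LQ_y$ is a positive definite quadratic form in $\beta-b_L(y)$. We have $\int_L(g-h_L(y))\,q\,e^{-t\Delta}=0$ for all $t>0$. By uniqueness of Laplace transforms, $(g-h_L(y))q$ has integral zero over every ellipsoid $\{\Delta\le\varepsilon\}$. Letting $\varepsilon\to0$ shows that $h_L(y)=g(b_L(y))$. Therefore
$$
\int_{\{\beta\in L:\ \Delta(\beta)\le\varepsilon\}}\big(g(\beta)-g(b_L(y))\big)\,q(\beta)\,d\beta=0\qquad\text{for all }\varepsilon>0. \tag{11}
$$

Taking $L=\mathbb R^p$ gives $h(y)=g(b(y))$, so $h$ is bounded by Lemma 4. Assume from now on that $g$ is bounded. By Lemma 4, it suffices to show that $g$ takes a single value on the union of the bounded cells.

*Step 2: restriction to flats.* Let $L=\{e_i=0,\ i\in T\}$ be the flat of a cell of positive dimension, and translate so that $0\in L$. For $n\ge1$, obtain $y^{(n)}$ from $y$ by setting $y_i=n$ for $i\in T$. Write $\beta=\beta'+n^{-1/2}\beta''$, with $\beta'\in L$ and $\beta''\in L^\perp$. Then
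$$
Q_{y^{(n)}}(\beta)=\frac12\sum_{i\in T}(w_i^T\beta'')^2+\frac12\sum_{i\notin T}y_i\,e_i(\beta'+n^{-1/2}\beta'')^2 .
$$
The first sum is a positive definite form on $L^\perp$. Also, $Q_{y^{(n)}}(\beta)\ge Q_{y^{(1)}}(\beta)\ge c|\beta'|^2-C$. Hence $Q_{y^{(n)}}(\beta)\ge c(|\beta'|^2+|\beta''|^2)-C$ uniformly in $n$.

Since $g$ is bounded and $q$ grows at most exponentially, dominated convergence applies to the numerator and denominator of (5). The Gaussian integrals over $\beta''$ cancel in the limit, so $h(ty^{(n)})\to h_L(ty)$ for every $t>0$. Thus $h_L(ty)$ does not depend on $t$, and (11) holds on $L$. By Lemma 4, every point of a bounded cell of positive dimension is the center of such a family of ellipsoids in its flat.

*Step 3: $g$ is constant on each bounded one-dimensional cell.* Identify the flat with $\mathbb R$, and let $0$ and $a>0$ be two points of the cell. Differentiating (11) with respect to the radius shows that $\Gamma=(g-g(0))q$ is odd about $0$. Likewise, with $\delta=g(a)-g(0)$, the function $\Gamma-\delta q$ is odd about $a$. Composing the two reflections gives
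$$
\Gamma(s+2a)-\Gamma(s)=\delta\{q(s+2a)+q(-s)\},
$$
and therefore
$$
\Gamma(2an)=\delta\sum_{j=1-n}^nq(2aj).
$$

Put $q_n=\min\{q(2an),q(-2an)\}$. This sequence is bounded, because $q(\beta)\le Ce^{\theta^T\beta}$. Since $|\Gamma(2an)|=|\Gamma(-2an)|$, we obtain
$$
|\delta|\sum_{j=0}^nq_j\le|\Gamma(2an)|\le2\|g\|_\infty\,q_n\qquad(n\ge1).
$$
If $\delta\ne0$, then $\sum_jq_j<\infty$, so $q_n\to0$. The same inequality then forces $|\delta|q_0=0$, which contradicts $q>0$. Hence $\delta=0$.

*Step 4: $g$ has the same value at all vertices.* The zero-dimensional cells, or vertices, are the solutions of $e_i=0$, $i\in T$, where $T$ indexes a basis of $\mathbb R^p$ chosen from the rows of $W$. Any two such bases are connected by a sequence of single exchanges. The vertices of two consecutive bases lie on the line defined by their $p-1$ common equations. The segment joining them is a finite union of vertices and bounded one-dimensional cells. By Step 3 and continuity, $g$ takes a common value $g_0$ at all vertices.

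*Step 5: the maximum principle.* We show by induction on dimension that $g=g_0$ on every bounded cell $\mathcal C$. By the induction hypothesis, $g=g_0$ on the relative boundary of $\mathcal C$.

Suppose that the maximum of $g$ over $\overline{\mathcal C}$ is attained at a point of $\mathcal C$. Apply (11) to an ellipsoid that is centered at this point and contained in $\mathcal C$. The integrand is nonpositive, so $g$ is constant near the point. The set of maximizers is thus open and closed in $\mathcal C$, so it is all of $\mathcal C$. By continuity, the maximum equals $g_0$.

In every case, then, $g\le g_0$ on $\mathcal C$. The same argument applied to $-g$ gives $g=g_0$. Hence $h(y)=g(b(y))=g_0$ for all $y$. ∎

## Appendix E: Proof of Proposition 2

*Part 1.* By (10),
$$
f_{X|Y}(\beta|y)\le \frac{q(\beta)}{J(y)}\le Cq(\beta)\sum_T\prod_{i\in T}y_i^{1/2}.
$$
Given $\beta$, the latent variables are independent. So the integral in (1) is at most
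$$
C\sum_T\int q(\beta)\prod_{i\in T}\psi_i(e_i(\beta))\,d\beta,\qquad
\psi_i(e)=\frac1{d_i(e)}\int_0^\infty t^{1/2}e^{-te^2/2}\eta_i(t)\,dt,
$$
with $d_i$ as in Remark 2.

The function $\psi_i$ is nonincreasing in $|e|$, since increasing $|e|$ makes the tilted distribution stochastically smaller. By Fubini's theorem, $\int_{-1}^1\psi_i\le\sqrt{2\pi}/d_i(1)$. Thus $\psi_i$ is integrable against every Gaussian function. Under the normalized $q$, the vector $(e_i)_{i\in T}$ has a nondegenerate normal density, which is bounded by a product of Gaussian functions. Every term of the sum is therefore finite.

*Part 2.* The posterior is proper, because it is proportional to $\exp\sum_i(\kappa e_i-|e_i|)$ and $|\kappa|<1$. From (7),
$$
f(v\mid\beta)=\prod_i(2\pi v_i)^{-1/2}\exp\Big\{|e_i|-\frac{e_i^2}{2v_i}-\frac{v_i}2\Big\}.
$$
With $y_i=1/v_i$, let $A$ and $b=b(y)$ be as in Appendix B. Define
$$
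\zeta=A^{1/2}(\beta-b),\qquad \omega=A^{-1/2}W^T\mathbf 1,\qquad s^2=\sum_iv_i .
$$
Given $v$, the vector $\zeta$ is $\mathrm N(-\kappa\omega,I)$. Since $WA^{-1}W^T\preceq\operatorname{diag}(v)$, we have $|\omega|\le s$. Moreover, $\sum_ie_i^2/v_i\ge|\zeta|^2$. By Lemma 4 and the Cauchy–Schwarz inequality,
$$
\sum_i|e_i(\beta)|\le C+\sum_i|w_i^T(\beta-b)|\le C+s|\zeta| .
$$
So the integral in (1) is at most
$$
C\int_{\mathbb R_+^m}\int_{\mathbb R^p}\prod_iv_i^{-1/2}\exp\Big\{-\tfrac12(|\zeta|-s)^2-\tfrac12\big(|\zeta|-|\kappa|s\big)_+^2\Big\}\,d\zeta\,dv .
$$
The function $(|\zeta|-s)^2+(|\zeta|-|\kappa|s)_+^2$ is continuous and homogeneous of degree two in $(|\zeta|,s)$. Because $|\kappa|<1$, it vanishes only at the origin. It is therefore at least $c(|\zeta|^2+\sum_iv_i)$, and the integral is finite.

*Part 3.* No $\beta\ne0$ satisfies both $\Lambda\beta=0$ and $W\beta\ge0$. This is clear for positive definite $\Lambda$. Under the flat prior, the likelihood would be nondecreasing in such a direction, contradicting propriety. In particular, $B=\Lambda+W^TW$ is positive definite.

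By (9), the integrand in (1) is at most $C\exp\{-\frac12\Psi(\beta,y)+C(|\beta|+|y|)\}$, where
$$
\Psi(\beta,y)=|y-W\beta|^2-|(W\beta)_-|^2+|B^{-1/2}(B\beta-W^Ty)|^2 .
$$
For $y\ge0$, we have $|y-W\beta|^2-|(W\beta)_-|^2\ge|y-(W\beta)_+|^2$. Thus $\Psi\ge0$, and $\Psi=0$ forces $y=(W\beta)_+$ and $B\beta=W^Ty$. Multiplying the second equation by $\beta^T$ gives
$$
\beta^T\Lambda\beta+|(W\beta)_-|^2=0,
$$
so $\beta=0$ and $y=0$. Since $\Psi$ is continuous and homogeneous of degree two on $\mathbb R^p\times[0,\infty)^m$, it follows that $\Psi\ge c(|\beta|^2+|y|^2)$. Hence (1) holds. ∎
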